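# Sort and pair: a short proof of the Alt–Scharf theorem on smallest containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt and Scharf showed that the smallest box or convex container for three-dimensional convex polyhedra, packed under rigid motions, can be approximated within factors 277.59 and 511.37. They obtained smaller factors when the objects are boxes. We give one short, self-contained proof of all these guarantees, within the same time bounds and with better constants. The two factors above become 31.35 and 42. The packing uses a single operation: sort boxes of equal cross-section by length and join them in pairs. Orienting each object along its thinnest directions then reduces the geometric analysis to a dimension count.

## 1. The theorem and its background

We are given $n$ convex polyhedra in $\mathbb R^3$, with nonempty interiors and $m$ vertices in total. We must place them with disjoint interiors in a container of small volume. A *box* is a rectangular cuboid.

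**Theorem.** The following approximation ratios are achievable in time $O(n\log n)$ for boxes and $O(m^2+n\log n)$ for polyhedra.

| Objects | Motions | Container | Alt–Scharf [2] | Proved here |
|---|---|---|---|---|
| axis-parallel boxes | translations | axis-parallel box | $7.25+\varepsilon$; $11.542$ | $7$ |
| boxes | rigid | box | $17.738$ | $4+3\sqrt6<11.35$ |
| boxes | rigid | convex | $29.135$ | $22$ |
| convex polyhedra | rigid | box | $277.59$ | $24+3\sqrt6<31.35$ |
| convex polyhedra | rigid | convex | $511.37$ | $42$ |

Alt and Scharf have the same time bounds, except that their ratio $7.25+\varepsilon$ takes time polynomial in the input size and $1/\varepsilon$. The theorem therefore implies every ratio in their column.

### Previous results

For the last four rows, I know of no improvement on the proofs or ratios of [2]. Recent work of Aamand, Abrahamsen and Bartlmae [1] still cites [2] for packing polyhedra under rigid motions.

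For the first row, better ratios are known. The strip-packing algorithm of Buchwald and Scheithauer [4] yields $5+\varepsilon$, and Kar, Khan and Rau [8] obtain $3+\varepsilon$ using approximation schemes. I claim no record for this row.

Volume bounds like our Lemma 1 are also known. In its notation, Li and Cheng [9] obtain $4V+8M$, and Diedrich et al. [6] obtain $4V+2M$; see the account in [8]. The short proof of such a bound in [8] relies on Steinberg's rectangle-packing theorem [12].

### What is new

The contribution is a simpler proof, which also gives the better constants in the last four rows. There are two changes.

1. **One packing operation.** The algorithm of [2] forms height classes, runs a two-dimensional strip-packing algorithm, and then cuts, extends and stacks the strips. Its analysis optimizes two parameters. The ratio $7.25+\varepsilon$ needs a second algorithm, which searches over bases and calls an external three-dimensional strip-packing routine. Lemma 1 replaces all of this by pairing and an alternating sum.

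2. **Thinnest direction first.** In [2], each polyhedron is oriented by its diameter. One must then prove that it is not too thin in other directions. This takes a lemma on triangle altitudes, an incircle construction and a four-case projection estimate. We orient by minimum width, so the required lower bounds hold by definition. Diameters are used only for the unknown container, and only in the analysis. Lemma 3 then treats boxes and polyhedra together.

The only added cost is that a minimum width takes a few more lines to compute than a diameter. Section 5 includes this computation. No packing theorem or volume inequality is quoted without proof.

### Sources of ideas

Rounding to powers of two and merging equal pieces is a classical device; see Moon and Moser [11]. Telescoping over sorted lengths is familiar from shelf packing [5]. Lemma 2 is classical, and its diameter version, used in [2], appears in Macbeath [10]. The dimension count in Lemma 3 is that of the Courant–Fischer theorem. Betke and Henk [3] prove related inequalities between volume and successive widths, so I claim novelty for the use of Lemma 3, not for the inequality as convex geometry. For box-shaped objects, that lemma is in [2]. The width computation follows Houle and Toussaint [7].

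## 2. Packing boxes

**Lemma 1.** Consider axis-parallel boxes of sizes $x_i\times y_i\times z_i$. Let $V$ be their total volume, and let
$$M=(\max_i x_i)(\max_i y_i)(\max_i z_i).$$
They can be packed by translations into an axis-parallel box of volume at most $4V+3M$.

*Proof.* Scale the axes so that all three maxima are $1$. This preserves volume ratios and makes $M=1$. Round each $x_i$ and $y_i$ up to the nearest number in $\{1,\frac12,\frac14,\dots\}$, and call the enlarged boxes *blocks*. Their total volume is at most $4V$. A block of size $x\times y\times z$ has *type* $(x,y)$ and *length* $z$.

To *pair* a type $(x,y)$, sort its blocks by length, $\ell_1\ge\ell_2\ge\cdots$, adding a dummy of length $0$ if their number is odd. For each $j$, place blocks $2j-1$ and $2j$ side by side in a new block of length $\ell_{2j-1}$. The new type is $(2x,y)$ if $x<1$, and $(1,2y)$ otherwise. Lengths stay at most $1$, and the total volume grows by
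$$xy\,\bigl((\ell_1-\ell_2)+(\ell_3-\ell_4)+\cdots\bigr)\le xy\,\ell_1\le xy .$$

First, for each $y$, pair the types $(x,y)$ with $x<1$ in increasing order of $x$. Then pair the types $(1,y)$ with $y<1$ in increasing order of $y$. Every block now has type $(1,1)$, so the blocks laid end to end form a box.

Type $(1,1)$ was never paired, and every other type was paired at most once. The volume of the box is therefore at most
$$4V+\sum_{(x,y)\ne(1,1)}xy=4V+\bigl(1+\tfrac12+\tfrac14+\cdots\bigr)^2-1=4V+3.\qquad\blacksquare$$

## 3. Choosing the orientations

A *convex body* is a compact convex set with nonempty interior. The *width* of a convex body $K\subset\mathbb R^d$ in a unit direction $u$ is
$$w_K(u)=\max_{p,q\in K}\langle p-q,u\rangle .$$
Thus $w_K$ is the support function of the convex body $K-K=\{p-q:p,q\in K\}$.

An orthonormal basis $u_1,\dots,u_d$ is a *thin frame* of $K$ if each $u_k$ minimizes $w_K$ among the unit vectors orthogonal to $u_1,\dots,u_{k-1}$. It is a *wide frame* if each $u_k$ maximizes $w_K$ among those vectors. Both kinds exist by compactness. The bounding box of $K$ with edges parallel to a frame has sides $w_K(u_1),\dots,w_K(u_d)$.

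For example, a box $B$ with sides $c_1\le c_2\le c_3$ in directions $e_1,e_2,e_3$ has
$$w_B(v)=\sum_j c_j\,|\langle v,e_j\rangle|. \tag{1}$$
This is at least $c_k$ for every unit vector $v$ orthogonal to $e_1,\dots,e_{k-1}$. So $e_1,e_2,e_3$ is a thin frame of $B$.

**Lemma 2.** If $u_1,\dots,u_d$ is a thin or wide frame of $K$, then
$$\prod_{k=1}^d w_K(u_k)\le d!\,\operatorname{vol}K .$$

*Proof.* The case $d=1$ is trivial. Let $d\ge2$ and $a=w_K(u_1)$. We first check that $au_1\in K-K$.

- For a thin frame, $w_K\ge a$ in every direction. Hence $K-K$ contains the ball of radius $a$ about the origin.
- For a wide frame, choose $z\in K-K$ with $\langle z,u_1\rangle=a$. Then $|z|\le w_K(z/|z|)\le a$, which forces $z=au_1$.

So $K$ has a chord of length $a$ parallel to $u_1$.

Let $K'$ be the orthogonal projection of $K$ onto $u_1^\perp$, and let $f(p)$ be the length of the chord of $K$ above $p\in K'$. Since $K$ is convex, $f$ is concave. It is nonnegative and takes the value $a$, so the region under its graph contains a cone with base $K'$ and height $a$. Hence
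$$\operatorname{vol}K=\int_{K'}f\ \ge\ \frac ad\operatorname{vol}_{d-1}K'.$$
On $u_1^\perp$ we have $w_{K'}=w_K$, so $u_2,\dots,u_d$ is a thin or wide frame of $K'$. Induction finishes the proof. $\blacksquare$

**Lemma 3.** Fix a thin frame for each of the convex bodies $K_1,\dots,K_n\subset\mathbb R^3$. Let $A_k$ be the maximum, over $i$, of the width of $K_i$ in the $k$-th direction of its frame. If a convex body $C$ contains a congruent copy of each $K_i$, then
$$A_1A_2A_3\le6\operatorname{vol}C .$$
If $C$ is a box, the factor $6$ can be replaced by $\sqrt6$.

*Proof.* We claim, for $k=1,2,3$:

> $(*)$ Every $k$-dimensional linear subspace $E$ contains a unit vector $v$ with $w_C(v)\ge A_k$.

Let $K\subseteq C$ be a copy of a body attaining $A_k$, and let $u_1,u_2,u_3$ be its thin frame, moved along with it. The span of $u_k,\dots,u_3$ has dimension $4-k$, so it shares a unit vector $v$ with $E$. By the definition of a thin frame,
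$$w_C(v)\ge w_K(v)\ge w_K(u_k)=A_k .$$
This proves $(*)$.

Now take a wide frame $v_1,v_2,v_3$ of $C$. These vectors maximize $w_C$ over the unit vectors of subspaces of dimensions $3,2,1$, respectively. By $(*)$ and Lemma 2,
$$A_3A_2A_1\le w_C(v_1)\,w_C(v_2)\,w_C(v_3)\le6\operatorname{vol}C .$$

If $C$ is a box with sides $c_1\le c_2\le c_3$, apply $(*)$ to the span of its first $k$ edge directions. On unit vectors of this span, (1) and Cauchy–Schwarz give $w_C\le\sqrt k\,c_k$. Thus $A_k\le\sqrt k\,c_k$, and $A_1A_2A_3\le\sqrt6\,c_1c_2c_3$. $\blacksquare$

## 4. Proof of the ratios

**Algorithm.**

1. If rotations are allowed, rotate each object so that the vectors of a thin frame lie along the $x$-, $y$- and $z$-axes, in that order. For a box, use its edge directions in order of increasing length. No reflection is needed, since $u_3$ may be replaced by $-u_3$.
2. Pack the axis-parallel bounding boxes of the objects by Lemma 1.

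The output is an axis-parallel box, so it is an admissible container in every variant. Its volume is at most $4V+3M$, where $V$ and $M$ refer to the bounding boxes.

Let $C$ be any feasible container for the variant at hand. We bound $V$ and $M$ in terms of $\operatorname{vol}C$.

*The term $V$.* The objects have total volume at most $\operatorname{vol}C$. Boxes equal their bounding boxes, so for them $V\le\operatorname{vol}C$. For polyhedra, Lemma 2 gives $V\le6\operatorname{vol}C$.

*The term $M$.* Under translations, each side of the axis-parallel box $C$ is at least the corresponding side of every object, so $M\le\operatorname{vol}C$. Under rigid motions, $M=A_1A_2A_3$. Lemma 3 bounds this by $\sqrt6\operatorname{vol}C$ for a box container and by $6\operatorname{vol}C$ for a convex container.

Substituting into $4V+3M$ gives, in the order of the table,
$$4+3=7,\qquad 4+3\sqrt6,\qquad 4+18=22,\qquad 24+3\sqrt6,\qquad 24+18=42 .$$

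## 5. Proof of the time bounds

We use the usual real-RAM model and count rounding to a power of two as one operation. The remark below removes that convention.

**Packing.** Each sweep through increasing $x$ or $y$ begins by sorting its blocks by that side. These sorts take $O(n\log n)$ time in total.

Pairing a type with $k\ge2$ blocks takes $O(k\log k)$ time and reduces the number of blocks by $\lfloor k/2\rfloor\ge k/3$. These values of $k$ therefore sum to at most $3n$.

A lone block is just doubled until it reaches the next occupied size in its sweep, or size $1$. We do this in one step, and there are at most $2n$ such steps. The final positions are read off from the $O(n)$ recorded joins. The total time is $O(n\log n)$.

**Thin frames.** A box needs constant time. For a polyhedron $K$ with $r$ vertices, a standard convex hull computation gives its $O(r)$ edges and facets within $O(r^2)$ time.

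The minimum width of $K$ is the radius of the largest ball about the origin in the polytope $K-K$. It is therefore attained at a facet normal $u$ of $K-K$. That facet is $F-G$, where $F$ and $G$ are the faces of $K$ with outer normals $u$ and $-u$. Since $F-G$ is two-dimensional, either one of $F,G$ is a facet, or they are nonparallel edges. We try both possibilities.

- For each facet of $K$, compute the width in its normal direction in $O(r)$ time.
- For each pair of nonparallel edges, take the two parallel planes containing them. If these support $K$ from opposite sides, their distance is the width in their normal direction. This test takes constant time: a plane through an edge has $K$ on a given side exactly when both adjacent facets lie on that side, and one vertex off the edge in each facet decides this.

The best candidate is $u_1$. The same argument in the plane shows that $u_2$ can be chosen among the $O(r)$ edge normals of the projection of $K$ onto $u_1^\perp$. We try them all, and set $u_3=u_1\times u_2$.

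This takes $O(r^2)$ time per polyhedron and $O(m^2)$ in total, completing the proof of the theorem. $\blacksquare$

**Remark.** To avoid unit-cost rounding, first raise every scaled $x_i$ and $y_i$ to at least $1/(100n)$. This adds at most $1/100$ to the scaled total volume. Each rounding then takes $O(\log n)$ halvings and comparisons. The bound of Lemma 1 becomes $4V+3.04M$, and all five ratios remain below those of [2].

## References

1. A. Aamand, M. Abrahamsen and S. Bartlmae. Polylogarithmic approximation for packing convex polyhedra. arXiv:2611.26352, 2026.
2. H. Alt and N. Scharf. Approximating smallest containers for packing three-dimensional convex objects. arXiv:1601.04585, 2016; *Int. J. Comput. Geom. Appl.* 28 (2018). Comparisons here refer to the arXiv version.
3. U. Betke and M. Henk. Estimating sizes of a convex body by successive diameters and widths. *Mathematika* 39 (1992).
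4. T. Buchwald and G. Scheithauer. Upper bounds for heuristic approaches to the strip packing problem. *Int. Trans. Oper. Res.* 23 (2016), 93–119.
5. E. G. Coffman, M. R. Garey, D. S. Johnson and R. E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. *SIAM J. Comput.* 9 (1980), 808–826.
6. F. Diedrich, R. Harren, K. Jansen, R. Thöle and H. Thomas. Approximation algorithms for 3D orthogonal knapsack. *J. Comput. Sci. Technol.* 23 (2008), 749–762.
7. M. E. Houle and G. T. Toussaint. Computing the width of a set. *IEEE Trans. Pattern Anal. Mach. Intell.* 10 (1988), 761–765.
8. D. Kar, A. Khan and M. Rau. Improved approximation algorithms for three-dimensional bin packing. ICALP 2025; arXiv:2503.08863.
9. K. Li and K.-H. Cheng. On three-dimensional packing. *SIAM J. Comput.* 19 (1990), 847–867.
10. A. M. Macbeath. A compactness theorem for affine equivalence-classes of convex regions. *Canad. J. Math.* 3 (1951), 54–61.
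11. J. W. Moon and L. Moser. Some packing and covering theorems. *Colloq. Math.* 17 (1967), 103–110.
12. A. Steinberg. A strip-packing algorithm with absolute performance bound 2. *SIAM J. Comput.* 26 (1997), 401–409.
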